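\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1} $-$ }

\begin{document}
\title{Maps related to spherical buildings preserving\\ a set of Weyl distances}
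\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be a thick irreducible spherical building of rank at least $3$. Any set of Weyl distances between its vertices of types $i$ and $j$ defines a bipartite graph. We show that, apart from trivial graphs and two explicit families, every isomorphism between two such graphs comes from an isomorphism of the buildings. The two families live on the maximal singular subspaces of a parabolic quadric and on the points of a symplectic polar space. They are graphs of the same kind for a larger building, to which the theorem does apply. For a single Weyl distance, this removes the restriction in a theorem of De Schepper and Van Maldeghem on polar spaces, and it settles the types $\mathsf{F_4,E_6,E_7,E_8}$.
\end{abstract}

\section{Introduction}
Let $\Delta$ be a thick irreducible spherical building of rank at least $3$, and let $\Omega_i$ be its set of vertices of type $i$. The possible mutual positions of a member of $\Omega_i$ and a member of $\Omega_j$ are the \emph{Weyl distances}. If some of these positions are declared to mean ``adjacent'', one may ask whether the resulting graph determines $\Delta$. The classical instance is Chow's theorem \cite{Chow} on Grassmannians. Govaert \& Van Maldeghem \cite{GVM} treat a single distance in rank $2$, and Abramenko \& Van Maldeghem \cite{AVM} a single Weyl distance between chambers. Kasikova \& Van Maldeghem \cite{KVM} treat opposition of vertices in the classical types and in some exceptional cases. De Schepper \& Van Maldeghem consider a general Weyl distance, as well as conditions on the dimension of the intersection, for projective spaces \cite{proj} and for polar spaces \cite{polar}. Their theorem on polar spaces omits the positions in which one subspace, together with the points of the other collinear to it, spans a maximal singular subspace, unless both subspaces are maximal. De Schepper \& Pasini \cite{DSP} settle the instance of this in which the two subspaces generate a maximal singular subspace. For the exceptional types, left open in \cite{polar}, Busch \& Van Maldeghem \cite{BVM} study opposition, by way of a classification of geometric lines covering all vertex types of $\mathsf{F_4}$ and $\mathsf{E_6}$ and some of $\mathsf{E_7}$ and $\mathsf{E_8}$.

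Here we answer the question for every such $\Delta$, all types $i,j$ and an \emph{arbitrary set} of Weyl distances. We also determine the isomorphisms between graphs coming from different buildings. All exceptions arise from the two embeddings of buildings that already occur in \cite{polar}. These are also the embeddings responsible for the extra automorphisms of complex flag varieties in rank at least $3$, see Demazure \cite{Dem}. Precise statements are in Section~\ref{statements}.

From \cite{KVM,proj,polar} we take the idea of recognising a line by the way it meets neighbourhoods: our flat sets are a version of their round-up triples and quadruples. Those papers classify the triples and quadruples case by case. We avoid such a classification by studying only the images of a line under the automorphism group of the graph. As in \cite{proj,polar}, finite buildings are handled with a theorem of Liebeck, Praeger \& Saxl \cite{LPS}, which depends on the classification of finite simple groups.

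\section{Preliminaries}
\subsection{Buildings and their point-line geometries}
Our references for buildings are \cite{AB,Tits,TW}. Throughout, $\Delta$ is thick, irreducible and spherical, of rank $n\geq3$, with Coxeter system $(W,S)$. Hyperbolic polar spaces enter through their oriflamme complexes. Types are identified with the elements of $S$ and numbered as in Bourbaki. By Tits' classification, $\Delta$ is Moufang, and either it is finite or all its panels are infinite.

For $I\subseteq S$, let $W_I=\<I\>$, with longest element $w_I$, and put $W_{(j)}=W_{S\setminus\{j\}}$. The Weyl distance $\delta(x,y)$ of $x\in\Omega_i$ and $y\in\Omega_j$ is the double coset $W_{(i)}\delta(c,e)W_{(j)}$, where $c\ni x$ and $e\ni y$ are chambers. Similarly $\delta(c,y)=\delta(c,e)W_{(j)}$. Let $G$ be the group of type-preserving automorphisms of $\Delta$. Its orbits on $\Omega_i\times\Omega_j$ correspond to the Weyl distances. Distinct simplices have distinct stabilisers in $G$, and the overgroups of such a stabiliser are the stabilisers of the faces. In particular, vertex stabilisers are maximal subgroups.

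\head{Points, lines and shadows} Fix a type $j$ and call the members of $Y=\Omega_j$ \emph{points}. For $j\in I\subseteq S$, an \emph{$I$-shadow} is the set of points in the chambers of an $I$-residue. The $\{j\}$-shadows are the \emph{lines}. Two points lie in a common $I$-shadow if and only if the shortest element of their Weyl distance lies in $W_I$.

\begin{fact}[see {\cite[\S3]{Coh86}} and \cite{Coh95}]\label{lines}
Two points are on at most one line, a point collinear with two points of a line is collinear with all of them, and shadows are convex subspaces. Every isomorphism between two such point-line geometries is induced by a unique isomorphism of the buildings.
\end{fact}

If the diagram has a double bond, let $I$ be the smallest connected set of types containing $j$ and both ends of that bond. The $I$-shadows are polar spaces, which we call \emph{symps}. Two non-collinear points of a symp are \emph{symplectic}, and $G$ is transitive on such pairs. With this restricted use of the word, there are no symps in the simply laced types. In type $\mathsf{F_4}$ we number the diagram so that $j\in\{1,2\}$.

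\head{Generic chambers} Let $*$ be the Demazure product on $W$. This is the associative product for which, for $s\in S$, $s*w$ is the longer of $w$ and $sw$, and $w*s$ is the longer of $w$ and $ws$. It is monotone for the Bruhat order. Hence the $*$-powers of $v\in W$ eventually equal $w_I$, where $I$ is the set of generators occurring in $v$.

\begin{lemma}\label{generic}
Let $\Delta$ be infinite, let $c,e_1,\dots,e_m$ be chambers and let $w\in W$. There is a chamber $d$ with $\delta(d,e_r)=w*\delta(c,e_r)$ for all $r$.
\end{lemma}
\begin{proof}
For $w=s\in S$, take $d$ in the $s$-panel of $c$, distinct from the projections of the $e_r$ on that panel. The general case follows by induction on the length of $w$.
\end{proof}

\subsection{Root groups}
We realise an apartment $\Sigma$ by a crystallographic root system $\Phi$, its points forming the $W$-orbit of the fundamental weight $\omega_j$. In type $\mathsf{B}_n$ the roots are $\pm\eps_p\pm\eps_q$ and $\pm\eps_p$. A root $\alpha$ gives a half-apartment $\<\alpha,\cdot\>\geq0$, a reflection $s_\alpha$ and a root group $U_\alpha$ fixing that half-apartment. Let $T$ be the pointwise stabiliser of $\Sigma$ in $G$. Two points form a \emph{reflection pair} if they are interchanged by a reflection in some, hence every, apartment containing them. Symplectic pairs are reflection pairs.

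Let $y\in\Sigma$ be a point with $\<\alpha,y\>>0$. Its orbit $C_\alpha(y)$ under $\<U_\alpha,U_{-\alpha}\>$ is a \emph{root curve}. The group $U_\alpha$ fixes $y$ and is sharply transitive on the rest of the curve, and the same holds for $U_{-\alpha}$ and $s_\alpha y$. If the wall of $\alpha$ contains the $j$-panel of a chamber on $y$, then $C_\alpha(y)$ is a line. We also use the following standard coordinates.
\begin{itemize}
\item[$\mathsf{(U)}$] Let $c$ be a chamber and $y$ a point of $\Sigma$. Let $\beta_1,\dots,\beta_m$ be the roots containing $c$ whose walls are crossed, in this order, by a shortest gallery from $c$ to $y$. Each product $U_{\beta_r}\cdots U_{\beta_m}$ is a group with unique factorisation, and $U_{\beta_1}\cdots U_{\beta_m}$ is sharply transitive on the points $y'$ with $\delta(c,y')=\delta(c,y)$.
\end{itemize}

\begin{lemma}\label{torus}
Let $\Delta$ be infinite.
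\begin{itemize}
\item[$(i)$] If $\alpha$ lies in a subsystem of type $\mathsf{A_2}$, then $T$ is transitive on $U_\alpha\setminus\{1\}$.
\item[$(ii)$] If $\beta\neq\pm\alpha$, $a\in U_\alpha$ and $1\neq b\in U_\beta$, then some element of $T$ centralises $a$ but not $b$.
\item[$(iii)$] $T$ fixes no point outside $\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Part $(i)$ is a standard property of Moufang planes, and $(iii)$ follows from $\mathsf{(U)}$ and $(ii)$ with $a=1$. For $(ii)$ we use the classification \cite{Tits,TW}.

Suppose first that $\Delta$ is of type $\mathsf{D}_n$, $\mathsf{E}_n$ or $\mathsf{F_4}$, or is a non-embeddable polar space of type $\mathsf{B_3}$. Then the root groups are vector spaces over an infinite field $\K$. For a suitable choice of root lengths, each $t\in\mathrm{Hom}(\mathbb{Z}\Phi,\K^\times)$ gives an element of $T$ acting on $U_\gamma$ as the scalar $t(\gamma)$. Choose $t$ with $t(\alpha)=1\neq t(\beta)$.

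Otherwise $\Delta$ is a projective space or an embeddable polar space over an infinite skew field $\K$, in the latter case with an anti-automorphism $\sigma$. For all nonzero $t_p\in\K$, the group $T$ contains a diagonal map acting on $U_{\eps_p-\eps_q}$, $U_{\eps_p+\eps_q}$ and $U_{\eps_p}$, as far as these occur, by
\[x\mapsto t_pxt_q^{-1},\qquad x\mapsto t_pxt_q^{\sigma},\qquad (v,x)\mapsto(vt_p^\sigma,\,t_pxt_p^\sigma).\]
If $\beta$ involves an index $p$ not occurring in $\alpha$, let only $t_p$ vary. If not, choose the basis so that $\alpha=\eps_1-\eps_2$ and $a$ has parameter $0$ or $1$, and let $t_1=t_2$ vary. In each case $b$ is moved, unless some $x\neq0$ satisfies $txt^\sigma=x$ for all $t\neq0$. Applying this identity to $t$ and to $1+t$ gives $t^2+t+1=0$ for all $t\neq0,-1$. That is impossible, as $\K$ has an infinite commutative subfield.
\end{proof}

\section{Statements of the results}\label{statements}
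\begin{definition}
Let $D$ be a set of Weyl distances between vertices of types $i$ and $j$. The bipartite graph $\Gamma_{i,j;D}(\Delta)$ has classes $\Omega_i$ and $\Omega_j$ (two copies if $i=j$), with $x$ adjacent to $y$ when $\delta(x,y)\in D$. It is \emph{trivial} if it is empty or complete bipartite, or if $i=j$ and adjacency is equality or inequality.
\end{definition}

We call the pair $(\Delta,j)$ \emph{special} in the following two cases. In both, the Weyl distance between two points amounts to their distance $\dd$ in the collinearity graph.

\begin{ex}[\textbf{Parabolic case}]\label{ex1}
Let $\Delta$ belong to a parabolic quadric and let $j=n$, so that $\dd(x,y)$ is the codimension of $x\cap y$ in the maximal singular subspace $y$. The quadric is a hyperplane section of a hyperbolic quadric, with building $\wt\Delta$ of type $\mathsf{D}_{n+1}$. Each $x\in\Omega_n$ lies in one maximal singular subspace $x^+$, $x^-$ of either family of the larger quadric. The codimensions of $x^+\cap y^+$ and $x^-\cap y^+$ in $y^+$ are, respectively, the even and the odd one of $\dd$ and $\dd+1$.
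\end{ex}

\begin{ex}[\textbf{Symplectic case}]\label{ex2}
Let $\Delta$ be a symplectic polar space and let $j=1$. Let $\wt\Delta$ be the building of the ambient projective space. Put $x^+=x$, and let $x^-$ be the hyperplane $x^\perp$.
\end{ex}

In both cases $x^+$ and $x^-$ are incident, and $x\mapsto x^{\pm}$ are bijections from $\Omega_j$ onto the vertices of two types of $\wt\Delta$. Moreover, $\delta(x^+,y^+)$ records exactly $\lceil\dd(x,y)/2\rceil$, and $\delta(x^-,y^+)$ records exactly $\lfloor\dd(x,y)/2\rfloor$.

We call a graph $\Gamma=\Gamma_{i,j;D}(\Delta)$ \emph{special} if $i=j$, the pair $(\Delta,j)$ is special, and adjacency depends only on $\lceil\dd/2\rceil$ or only on $\lfloor\dd/2\rfloor$. Then $(x,y)\mapsto(x^+,y^+)$, respectively $(x^-,y^+)$, identifies $\Gamma$ with a graph $\wt\Gamma$ of the building $\wt\Delta$. The graph $\wt\Gamma$ is not special, since $\wt\Delta$ is simply laced. Let $\Aut_c(\Gamma)$ denote the group of automorphisms of $\Gamma$ preserving both classes.

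\begin{main}\label{main}
Let $\Delta$ and $\Delta'$ be thick irreducible spherical buildings of rank at least $3$, and let $\Gamma=\Gamma_{i,j;D}(\Delta)$ and $\Gamma'=\Gamma_{i',j';D'}(\Delta')$ be nontrivial. If neither graph is special, then every isomorphism $\Gamma\to\Gamma'$ is induced by a unique isomorphism $\Delta\to\Delta'$. In particular:
\begin{itemize}
\item[$(i)$] If $\Gamma$ is not special, then $\Aut_c(\Gamma)$ consists of the automorphisms of $\Delta$ whose diagram symmetry preserves $i$, $j$ and $D$.
\item[$(ii)$] If $\Gamma$ is special, then $\Aut_c(\Gamma)$ is given by $(i)$ applied to $\wt\Gamma$ and $\wt\Delta$, and so it is not induced by $\Aut(\Delta)$.
\end{itemize}
\end{main}

\begin{cor}\label{cor1}
If $D$ consists of one Weyl distance and $\Gamma$ is nontrivial, then every automorphism of $\Gamma$ is induced by an automorphism of $\Delta$, unless $D$ is opposition in Example~\ref{ex1} or~\ref{ex2}.
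\end{cor}

Thus Main Theorem~3.5 of \cite{polar} needs no restriction on its parameter $\ell$, and the exceptional buildings yield no exceptions. There is also a non-bipartite version.

\begin{cor}\label{cor2}
Let a set of Weyl distances define a loopless, possibly directed, graph on $\Omega_j$ that is neither empty nor complete. Then its automorphisms are induced by automorphisms of $\Delta$, unless $(\Delta,j)$ is as in Example~\ref{ex1} and adjacency depends only on $\lceil\dd/2\rceil$. In that case they are induced by automorphisms of $\wt\Delta$.
\end{cor}

\begin{rem}
In Example~\ref{ex1}, the condition $\dd\leq m$ depends only on $\lceil\dd/2\rceil$ if $m$ is even, and only on $\lfloor\dd/2\rfloor$ if $m$ is odd. So the graphs ``$\dim(x\cap y)\geq k$'' on the maximal singular subspaces of a parabolic quadric are special. They have to be added as exceptions to Main Theorem~3.7 in the arXiv version of \cite{polar}. For $m=1,2$ the underlying isomorphisms are familiar from the theory of distance-regular graphs, see \cite[\S9.4]{BCN}.
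\end{rem}

\section{Sketch of the proof}
Fix a nontrivial graph $\Gamma=\Gamma_{i,j;D}(\Delta)$ with classes $X=\Omega_i$ and $Y=\Omega_j$. Put $H=\Aut_c(\Gamma)$, so that $G\leq H$. Let $\N(x)\subseteq Y$ be the neighbourhood of $x\in X$.

\begin{lemma}\label{basic}
The graph $\Gamma$ is connected and $H$ is faithful on $Y$. If an isomorphism $\rho\colon\Gamma\to\Gamma'$ agrees on $Y$ with an isomorphism $\theta\colon\Delta\to\Delta'$, then it also agrees with $\theta$ on $X$.
\end{lemma}
\begin{proof}
Since $\emptyset\neq\N(x)\neq Y$, the stabiliser of $\N(x)$ in $G$ is the maximal subgroup $G_x$. So $\N(x)$ determines $x$, and $H$ is faithful on $Y$. Likewise, $\theta(\N(x))=\N(\rho x)$ shows that $\theta x$ and $\rho x$ have the same stabiliser, and hence coincide. If $\Gamma$ were disconnected, primitivity of $G$ on $Y$ would give $\N(x)=\{y\}$. Then $G_x=G_y$, so adjacency would be equality.
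\end{proof}

Most of the paper is devoted to the following statement.

\begin{prop}\label{key}
Either $H$ acts on $Y$ by automorphisms of $\Delta$, or $(\Delta,j)$ is special and $H$ acts on $Y$, identified with $\{y^+\mid y\in Y\}$, by automorphisms of $\wt\Delta$.
\end{prop}

For infinite $\Delta$ there are three steps. In Section~\ref{flat} we enlarge a line to a shadow whose $H$-images pairwise share at most one point. An image that is not a shadow of the same type is then invariant under all its two-point stabilisers, and in Section~\ref{rigid} we describe such sets using root groups. In Section~\ref{recover} we show that these unwanted images exist only for special pairs. The Main Theorem is deduced in Section~\ref{end}.

\head{The finite case} Let $\Delta$ be finite and let $G^\dagger\leq G$ be the simple group generated by the root groups. The tables in \cite{LPS} give the following for its action on $Y$. \emph{A subgroup of $\mathrm{Sym}(Y)$ containing $G^\dagger$ contains $\mathrm{Alt}(Y)$, or normalises $G^\dagger$, or normalises the larger group in one of the inclusions $\Omega_{2n+1}(q)<\mathrm{P}\Omega^+_{2n+2}(q)$ and $\mathrm{PSp}_{2n}(q)<\mathrm{PSL}_{2n}(q)$, acting as in Examples~\ref{ex1} and~\ref{ex2}.} The normaliser of a group of Lie type acts on its building, so we only have to exclude $H\geq\mathrm{Alt}(Y)$.

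Passing to the complementary graph if necessary, we have $2\leq m\leq|Y|/2$, where $m=|\N(x)|$. If $H\geq\mathrm{Alt}(Y)$, every $m$-subset of $Y$ is a neighbourhood. So $G$ is transitive on $m$-subsets, and hence on $2$-subsets \cite{LW}. Then all points are collinear, $Y$ is a projective space and the $\N(x)$ are subspaces. But not every $m$-subset is a subspace. This proves Proposition~\ref{key} for finite $\Delta$.

\emph{In Sections~\ref{flat}--\ref{recover}, $\Delta$ is infinite.}

\section{Flat sets}\label{flat}
A \emph{colouring} is the characteristic function $\chi$ of an $H$-invariant subset of $X\times Y$ or of $Y\times Y$. As $G\leq H$, we can regard $\chi$ as a function on $W$, with $\chi(z,y)=\chi(\delta(d,e))$ for all chambers $d\ni z$ and $e\ni y$.

\begin{definition}
A set $M\subseteq Y$ is \emph{flat} if, for every colouring $\chi$ and every $z$, the function $\chi(z,\cdot)$ is constant on $M$ apart from at most one point.
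\end{definition}

The group $H$ permutes the flat sets. Put $\bar\chi(w)=\chi(w*j)$ and
\[J=\{t\in S\mid\bar\chi(w*t)=\bar\chi(w)\text{ for all }w\in W\text{ and all colourings }\chi\}.\]
Each $\bar\chi$ is then constant on the cosets $wW_J$.

\begin{lemma}\label{Jflat}
The set $J$ contains $j$ and all types commuting with $j$, but $J\neq S$. Every $J$-shadow is flat.
\end{lemma}
\begin{proof}
The first claim holds because $\chi$ is constant on the cosets $wW_{(j)}$. Suppose $J=S$, and let $\chi$ be the adjacency of $\Gamma$. Then $\bar\chi$ is constant. The shortest element of any coset $wW_{(j)}\neq W_{(j)}$ ends with $j$, so $\chi$ is constant outside $W_{(j)}$. If $i\neq j$, we also have $\chi(1)=\chi(j)$. Either way $\Gamma$ is trivial, a contradiction.

Let $F$ be the shadow of a $J$-residue $R$. Given $\chi$ and $z$, take a chamber $d\ni z$, let $c$ be its projection on $R$ and put $w=\delta(d,c)$. For $y\in F$ not in $c$, the shortest element $v$ of $\delta(c,y)$ lies in $W_J$ and ends with $j$. By the gate property, $\chi(z,y)=\chi(wv)=\bar\chi(wv)=\bar\chi(w)$.
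\end{proof}

\begin{lemma}\label{almost}
If a flat set $M$ contains two points of a $J$-shadow $F$, then $|M\setminus F|\leq|W|$.
\end{lemma}
\begin{proof}
Let $y_1,y_2\in M\cap F$ be distinct, and fix a chamber $c$ in the $J$-residue defining $F$. If the assertion fails, there are distinct $y_3,y_4\in M\setminus F$ with $\delta(c,y_3)=\delta(c,y_4)$. The shortest element $u$ of this coset ends with $j$ and is not in $W_J$. Put $v=w_J*u$, so that $v*j=v$.

We claim that $\chi(w*v)\neq\bar\chi(w)$ for some $\chi$ and $w$. If not, then $\bar\chi(w*v)=\bar\chi(w)$ for all $\chi$ and $w$. By iteration, $\bar\chi(w*w_I)=\bar\chi(w)$, where $I$ is the set of generators occurring in $v$. For $t\in I$ this gives $\bar\chi(w*t)=\bar\chi(w*t*w_I)=\bar\chi(w)$. So $I\subseteq J$ and $u\in W_J$, which is false.

Apply Lemma~\ref{generic} to $c$, the element $w*w_J$ and chambers on $y_1,\dots,y_4$. The resulting chamber has a vertex $z$ with
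\[\chi(z,y_1)=\chi(z,y_2)=\chi(w*w_J)=\bar\chi(w)\neq\chi(w*v)=\chi(z,y_3)=\chi(z,y_4).\]
So $M$ is not flat.
\end{proof}

Let $\cF$ be the set of images of $J$-shadows under $H$. Its members are infinite and flat, and $H$ permutes them transitively. The next proof is an instance of the principle that an almost invariant set is close to an invariant one, compare \cite{BPP}.

\begin{prop}\label{pls}
Two distinct members of $\cF$ share at most one point.
\end{prop}
\begin{proof}
Let $F$ be the shadow of a $J$-residue $R$. Its stabiliser $G_F$ has no finite orbit on $Y$. Indeed, for $y\in Y$ there is a chamber $c\in R$ not containing $y$, and $G_cy$ is infinite by $\mathsf{(U)}$.

Consider the elements $h\in H$ with $|hF\cap F|\geq2$. By Lemma~\ref{almost}, applied to $hF$ and to $h^{-1}F$, the symmetric difference $A=hF\mathbin{\triangle}F$ has at most $2|W|$ elements. Choose $h$ with $|A|$ maximal. Neumann's separation lemma \cite{Neu} says that a group without finite orbits moves every finite set off itself. So there is $g\in G_F$ with $gA\cap A=\emptyset$. Then $ghF\mathbin{\triangle}hF=gA\cup A$, and hence $|h^{-1}ghF\mathbin{\triangle}F|=2|A|$. As $F$ is infinite, $h^{-1}gh$ is among the elements considered. Maximality forces $A=\emptyset$.
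\end{proof}

\section{Rigid sets}\label{rigid}
\begin{definition}
A set $M\subseteq Y$ is \emph{rigid} if it is infinite, contains no two collinear points, and is stabilised by every $g\in G$ with $|gM\cap M|\geq2$.
\end{definition}

In this section $M$ is rigid and $K$ is its stabiliser in $G$.

\begin{lemma}\label{three}
$(i)$ A shadow containing two points of $M$ contains $M$. $(ii)$ No apartment contains three points of $M$.
\end{lemma}
\begin{proof}
$(i)$ Let $R$ be the residue defining the shadow, and suppose $y\in M$ is not in the shadow. A shortest gallery from a chamber on $y$ to a chamber of $R$ starts by crossing a $j$-panel. In an apartment containing the gallery, let $\gamma$ be the root bounded by the wall of this panel and not containing $y$. By minimality, $\gamma$ contains all chambers of $R$ in the apartment, so $U_\gamma$ fixes $R$ chamberwise. Hence $U_\gamma\leq K$. But $U_\gamma$ moves $y$ along a line, a contradiction.

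$(ii)$ Suppose $y_1,y_2,y_3\in M\cap\Sigma$ are distinct. The first wall crossed by a shortest gallery from $y_1$ to $y_2$ gives a root $\gamma$ such that $\<\gamma,y_1\>>0>\<\gamma,y_2\>$ and $C_\gamma(y_1)$ is a line. Every nontrivial element of $U_{-\gamma}$ moves $y_1$ along this line. So it suffices to show $K\cap U_{-\gamma}\neq1$.

If $\<\gamma,y_3\>\leq0$, then $U_{-\gamma}$ fixes $y_2$ and $y_3$, and we are done. Otherwise $U_\gamma$ fixes $y_1$ and $y_3$, so $U_\gamma y_2\subseteq M$. Some $b\in U_{-\gamma}$ maps one point of $U_\gamma y_2\setminus\{y_2\}$ to another. As $b$ also fixes $y_2$, it lies in $K$.
\end{proof}

Call a root $\alpha$ \emph{decomposable at} a point $y\in\Sigma$ if $\alpha=\beta+\gamma$, where $\beta$ and $\gamma$ are roots of the same length as $\alpha$ with $\<\beta,y\>>0$ and $\<\gamma,y\>>0$. The roots in the plane spanned by $\beta$ and $\gamma$ then form a system of type $\mathsf{A_2}$.

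\begin{lemma}\label{roots}
If $\<\alpha,y\>>0$, then $y$ and $s_\alpha y$ are collinear or symplectic, or $\alpha$ is decomposable at $y$.
\end{lemma}
\begin{proof}
Among the chambers of $\Sigma$ on $y$, choose one for which $\alpha$ has minimal height, and let $\alpha_t$ be the simple roots. Then $\<\alpha,\alpha_t\>\leq0$ for $t\neq j$, and hence $\<\alpha,\alpha_j\>>0$. If $\alpha=\alpha_j$, the two points are collinear. If $\alpha\neq\alpha_j$ has the same length as $\alpha_j$, then $\gamma=\alpha-\alpha_j$ is a positive root with $s_\gamma\alpha=\alpha_j$. By minimality $s_\gamma$ does not fix $y$, so $\alpha$ is decomposable.

Suppose the lengths differ. In type $\mathsf{B}_n$ we have $\alpha=\eps_j$ if $j<n$, and $\alpha=\eps_{n-1}+\eps_n$ if $j=n$. Both give symplectic pairs. In type $\mathsf{F_4}$ we have $\alpha=\alpha_1+\alpha_2+\alpha_3$ if $j=1$. If $j=2$, then either $\alpha=\alpha_2+\alpha_3$ or $\alpha=(\alpha_1+\alpha_2+\alpha_3)+(\alpha_2+\alpha_3+\alpha_4)$. The first two of these three roots give symplectic pairs, and the last is decomposable.
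\end{proof}

The following proof uses the standard device of isolating a root element by means of the torus.

\begin{prop}\label{structure}
Any two points of $M$ form a reflection pair. Either $M$ lies in a symp, or $M$ contains a root curve $C_\alpha(y)$ with $\alpha$ decomposable at $y$.
\end{prop}
\begin{proof}
Let $y_0,y_1,y_2\in M$ be distinct. An apartment through $y_0$ and $y_1$ does not contain $y_2$. By Lemma~\ref{torus}$(iii)$, some element of $G$ fixes $y_0$ and $y_1$ and maps $y_2$ to a point $y_3\neq y_2$. Then $y_3\in M$ and $\delta(y_1,y_3)=\delta(y_1,y_2)$. Lemma~\ref{generic}, with $w$ the longest element of $W_{(j)}$, gives a chamber $c\ni y_1$ with $\delta(c,y_2)=\delta(c,y_3)$.

Let $\Sigma$ contain $c$ and $y_2$, so that $T\leq K$. Apply $\mathsf{(U)}$ to $c$ and $y_2$. The element of $U_{\beta_1}\cdots U_{\beta_m}$ taking $y_2$ to $y_3$ fixes $y_1$, so it lies in $K$. Let $r$ be maximal such that $K\cap U_{\beta_r}\cdots U_{\beta_m}$ contains a nontrivial element $g$, and let $a\neq1$ be the factor of $g$ in $U_{\beta_r}$. If $t\in T$ centralises $a$, then $g^{-1}tgt^{-1}$ lies in $K\cap U_{\beta_{r+1}}\cdots U_{\beta_m}=1$. So $t$ centralises every factor of $g$. By Lemma~\ref{torus}$(ii)$, $g=a$.

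Put $\alpha=-\beta_r$, so that $\<\alpha,y_2\>>0$. The points $y_2,ay_2\in M$ have the same Weyl distance as $y_2,s_\alpha y_2$, and they are not collinear. If they are symplectic, then $M$ lies in a symp by Lemma~\ref{three}$(i)$, and all its pairs are symplectic.

Otherwise $\alpha$ is decomposable at $y_2$, by Lemma~\ref{roots}. Lemma~\ref{torus}$(i)$ gives $U_{-\alpha}\leq K$. As at the end of the proof of Lemma~\ref{three}, we get $K\cap U_\alpha\neq1$, and so $U_\alpha\leq K$ as well. Thus $C_\alpha(y_2)\subseteq M$. This curve contains $s_\alpha y_2\in\Sigma$, which equals $y_1$ by Lemma~\ref{three}$(ii)$. So $y_1,y_2$ is a reflection pair.
\end{proof}

\begin{lemma}\label{twopoints}
Let $\alpha$ be decomposable at $y$. There are a point $z$ and distinct points $y_1,y_2\in C_\alpha(y)$ with the following properties.
\begin{itemize}
\item[$(i)$] $\delta(z,y')=\delta(y,s_\alpha y)$ for all $y'\in C_\alpha(y)\setminus\{y_1,y_2\}$.
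\item[$(ii)$] Neither $z,y_1$ nor $z,y_2$ is a reflection pair.
\item[$(iii)$] If one of these two pairs lies in an $I$-shadow, then $y$ and $s_\alpha y$ lie in a common $I$-shadow.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\alpha=\beta+\gamma$ as in the definition. The Levi subgroup $\<T,U_{\pm\beta},U_{\pm\gamma}\>$ acts on a projective plane, with flag stabiliser $TU_\beta U_\alpha U_\gamma$. This is also its stabiliser of $y$, since neither $s_\beta$ nor $s_\gamma$ fixes $y$. So the orbit of $y$ is identified with the set of flags of the plane. Two flags at Weyl distance $v\in\<s_\beta,s_\gamma\>$ correspond to a $G$-image of $(y,vy)$.

The curve $C_\alpha(y)$ consists of the flags $(p,op)$, where $p$ runs through a line $m$ and $o\notin m$ is a fixed point of the plane. Let $z=(q,\ell)$ be a flag with $q\notin m$ and $o\notin\ell$. It is opposite $(p,op)$ unless $q\in op$ or $p\in\ell$. This gives $(i)$. The two exceptional flags are at distance $s_\beta s_\gamma$ or $s_\gamma s_\beta$ from $z$.

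Let $v$ be one of these two elements. Then $y-vy=\lambda\beta+\mu\gamma$ with $\lambda,\mu$ positive and distinct. This is not a multiple of a root, whence $(ii)$. If $y$ and $vy$ lie in an $I$-shadow, they lie in the shadow of an $I$-residue of $\Sigma$. Its points in $\Sigma$ are those maximising some linear function $f$. Comparing $y$ with $s_\beta y$ and $s_\gamma y$ gives $f(\beta),f(\gamma)\geq0$. Then $f(y-vy)=0$ forces $f(\beta)=f(\gamma)=0$. So $f(s_\alpha y)=f(y)$, whence $(iii)$.
\end{proof}

\section{Recovering the lines}\label{recover}
Call the $J$-shadows the \emph{true} members of $\cF$, and the other members \emph{false}. Every line lies in a true member, so false members are rigid by Proposition~\ref{pls}. Write $y\sim y'$, and call $y,y'$ \emph{neighbours}, if they are distinct points of a common member of $\cF$. This relation is $H$-invariant, so it is one of the colourings in the definition of flatness.

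\begin{lemma}\label{insymp}
Every false member lies in a symp.
\end{lemma}
\begin{proof}
Otherwise it contains a curve $C_\alpha(y)$ with $\alpha$ decomposable at $y$. Take $z,y_1,y_2$ as in Lemma~\ref{twopoints}. Since $y\sim s_\alpha y$, the point $z$ is a neighbour of all points of the curve other than $y_1,y_2$. By flatness we may assume $z\sim y_1$. The member through $z$ and $y_1$ is true, by Lemma~\ref{twopoints}$(ii)$ and Proposition~\ref{structure}. By Lemma~\ref{twopoints}$(iii)$, $y$ and $s_\alpha y$ then lie in a true member as well as in a false one. This contradicts Proposition~\ref{pls}.
\end{proof}

\begin{lemma}\label{true}
The true members are the lines.
\end{lemma}
\begin{proof}
If not, then by Lemma~\ref{Jflat} there are types $k\in J$ and $k'\notin J$ adjacent to $j$ in the diagram. A $\{k,j,k'\}$-shadow is the set of lines of a space $\mathbb P$, which is a projective $3$-space or a polar space of rank $3$. Choose an incident point and plane of $\mathbb P$. The lines through the point and the lines in the plane form, in some order, a $\{j,k\}$-shadow $F_0$ and a $\{j,k'\}$-shadow $F_1$. These meet in a line $L$ of $Y$. The set $F_0$ lies in a true member, so it is flat.

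Take $z\in F_1\setminus L$. For $y\in F_0\setminus L$, the lines $z$ and $y$ of $\mathbb P$ are disjoint. So the shortest element of $\delta(z,y)$ involves both $k$ and $k'$. Hence $z$ and $y$ lie neither in a true member nor in a symp, and $z\not\sim y$.

If $F_1$ is a projective plane, then $z\sim y$ for all $y\in L$. The same holds if $F_1$ is a symp and false members exist, because then all symplectic pairs are neighbours. In both cases $F_0$ is not flat, a contradiction.

In the remaining case $j$ and $k'$ are joined by a double bond and there are no false members. The $J$-shadows are then projective spaces, so $\sim$ is collinearity. The relation ``collinear, or having at least two common neighbours'' is therefore $H$-invariant. It holds for $z$ and each $y\in L$. We show that it fails for $y\in F_0\setminus L$, which again contradicts flatness. By convexity, a common neighbour is a line of $\mathbb P$ coplanar with $z$ and with $y$. It joins a point of $z$ collinear with all of $y$ to a point of $y$ collinear with all of $z$. As $\mathbb P$ has no singular $3$-spaces, there is at most one such line.
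\end{proof}

If there are no false members, then $H$ permutes the lines and Proposition~\ref{key} follows from Fact~\ref{lines}. In particular, the proposition is proved for the simply laced types.

\emph{From now on in this section we assume that false members exist.} Then $\sim$ means ``collinear or symplectic''. The stabiliser of a line is $2$-transitive on it, so $H$ is transitive on the ordered pairs of neighbours.

\begin{lemma}\label{types}
The building is of type $\mathsf{B}_n$, and $j\in\{1,n\}$.
\end{lemma}
\begin{proof}
In each other case we distinguish collinear from symplectic pairs in an $H$-invariant way.

\textbf{Case 1: type $\mathsf{B}_n$ with $1<j<n$, or type $\mathsf{F_4}$ with $j=2$.} View the points as singular subspaces of the polar space, respectively as lines of the metasymplectic space on $\Omega_1$. Neighbours $y_1,y_2$ meet in a hyperplane $B$ of both. Let $M\in\cF$ contain $y_1,y_2$, and let $\Lambda$ be the graph induced by $\sim$ on their common neighbours outside $M$. A common neighbour not containing $B$ meets both $y_1\setminus B$ and $y_2\setminus B$. It therefore exists only if $y_1$ and $y_2$ span a singular subspace, and then it lies in that span.

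For a collinear pair, $\Lambda$ has vertices containing $B$ and vertices not containing $B$. Those of the first kind meet the span only in $B$, so there are no edges between the two kinds. Thus $\Lambda$ is disconnected.

For a symplectic pair, in a symp $\xi$, all vertices of $\Lambda$ contain $B$. In type $\mathsf{B}_n$ they form the clique $\xi\setminus M$. In type $\mathsf{F_4}$ they are points of the residue of $B$. This is a dual polar space of rank $3$ in which $\xi$ is a quad and $\sim$ means distance $1$ or $2$. A vertex of $\Lambda$ outside $\xi$ is collinear with a unique point of $\xi$. That point is collinear with $y_1$ and $y_2$, so it belongs to the clique $\xi\setminus M$. Thus $\Lambda$ is connected.

\textbf{Case 2: type $\mathsf{F_4}$ with $j=1$.} We use the following facts on metasymplectic spaces, see \cite{Coh82,BVM}. Every line lies in a symp. Two distinct points that are not neighbours are either opposite, or collinear with a unique point, their \emph{centre}. A point $q$ outside a symp $\xi$ is \emph{close} to it or \emph{far} from it. If close, $q$ is collinear with exactly the points of one line of $\xi$ and is opposite no point of $\xi$. If far, $q$ has a unique neighbour $z$ in $\xi$, to which it is symplectic, and is opposite exactly the points of $\xi$ symplectic to $z$.

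Let $p,q$ have a centre $r$, and let $z\neq r$ be a common neighbour. We may assume that $z$ is symplectic to $p$, in a symp $\xi$. As $q$ is not opposite $p$, it is close to $\xi$. Then $p$ is collinear with a point of the line of $\xi$ collinear with $q$, and this point is $r$. So $r\in\xi$ and $r\sim z$. Hence $r$ is a neighbour of all other common neighbours of $p$ and $q$.

Now let $p,q$ be opposite, let $z$ be a common neighbour, and let $\xi$ be a symp containing $p$ and $z$. Then $q$ is far from $\xi$. So $z$ lies in any apartment containing $q$ and the flag $\{p,\xi\}$. Its antipode $-z$ there is a common neighbour of $q=-p$ and $p=-q$, and $-z\not\sim z$.

It follows that $H$ preserves opposition. If $y_1,y_2$ are symplectic, the antipode of $y_2$ in an apartment through both is a neighbour of $y_1$ opposite $y_2$. If they are collinear, there is no such point, because $y_2$ is not far from any symp through $y_1$.
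\end{proof}

The next lemma is in the spirit of Schroth's characterisation of symplectic quadrangles \cite{Sch}, which plays a similar role in \cite{polar}.

\begin{lemma}\label{sympl}
Each symp $\xi$, with the members of $\cF$ contained in it as lines, is a projective space. The polar space $\xi$ arises from a symplectic polarity of this projective space.
\end{lemma}
\begin{proof}
Any two points of $\xi$ lie on a unique member of $\cF$, and it is contained in $\xi$ by Lemma~\ref{three}$(i)$.

\textbf{Claim 1.} \emph{If $o\in\xi$ is collinear with two points $y_1,y_2$ of a false member $M\subseteq\xi$, then it is collinear with all points of $M$.}

Let $j=n$. In a dual polar space, a point within distance $2$ of two points of a line is within distance $2$ of all of them. By transitivity of $H$, the same holds for $M$. Apply this to a point $z\notin\xi$ collinear with $o$, noting that $\dd(z,y)=1+\dd(o,y)$ for $y\in\xi$.

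Let $j=1$, and suppose $y_3\in M$ is not collinear with $o$. The polar space $\{y_1,y_2\}^\perp$ has rank at least $2$, so it has a line through $o$. Let $o'$ be the point of this line collinear with $y_3$. In a suitable apartment, $o=\eps_1$, $o'=\eps_2$ and $y_3=-\eps_1$. The group $U_{\eps_1+\eps_2}$ fixes all lines through $o$ and all lines through $o'$, so it fixes $y_1$ and $y_2$. It moves $y_3$ along a line, contradicting the rigidity of $M$.

\textbf{Claim 2.} \emph{Let $M\in\cF$ and let $z\notin M$ be a neighbour of all points of $M$. Then $M$ meets every member contained in the subspace of $(Y,\cF)$ generated by $M$ and $z$.}

By transitivity we may assume that $M$ is a line. Then $z$ is collinear with a point $o\in M$, and $z$ and $M$ lie in a common symp. If $z$ is collinear with all points of $M$, they generate a projective plane. If not, let $M'$ be the false member through $z$ and a point of $M\setminus\{o\}$. By Claim~1 we can form the cone $\Pi=\bigcup_{y\in M'}oy$.

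The unipotent radical of $G_o$ fixes every line through $o$ and is transitive on the points of the symp opposite $o$. So it is transitive on $(oy\setminus\{o\})\times(oy'\setminus\{o\})$ for any two distinct $y,y'\in M'$. Hence a member through two points of $\Pi$ is either a line $oy$ or an image of $M'$ under this group. All these members lie in $\Pi$ and meet $M$. This proves Claim~2.

Claim~2 is the Veblen--Young axiom for $\xi$, so $\xi$ is a projective space. Its dimension is at least $3$, as it has disjoint lines. For $o\in\xi$, the set $o^\perp\cap\xi$ is a projective subspace by Claim~1. It is a maximal proper subspace of the polar space $\xi$, and hence a projective hyperplane. So collinearity is given by a polarity all of whose points are absolute, that is, by a symplectic polarity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}, conclusion]
If $j=1$, then $\xi=Y$. So $(\Delta,j)$ is as in Example~\ref{ex2}, and $H$ acts by collineations of the ambient projective space.

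If $j=n$, the quads of the dual polar space are symplectic quadrangles. So the rank $2$ residues of the polar space are parabolic quadrangles. By the classification of polar spaces \cite[Chapters 8 and 9]{Tits}, $(\Delta,j)$ is as in Example~\ref{ex1}. Now $y\sim y'$ means $\dd(y,y')\in\{1,2\}$, which is collinearity of $y^+$ and $y'^+$ in $\wt\Delta$. This relation defines a nontrivial graph of $\wt\Delta$, on which $H$ acts. As $\wt\Delta$ is simply laced, the case already proved shows that $H$ acts by automorphisms of $\wt\Delta$.
\end{proof}

\section{Proofs of the Main Theorem and its corollaries}\label{end}
Now $\Delta$ may again be finite.

\begin{lemma}\label{auto}
If $\Gamma$ is not special, then $H$ is induced by automorphisms of $\Delta$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{basic}, $H$ acts by automorphisms of $\Delta$ on neither class. By Proposition~\ref{key}, both $(\Delta,i)$ and $(\Delta,j)$ are special. If $i\neq j$, the classes are the points and the maximal singular subspaces of a polar space, and $\Gamma$ is the incidence graph or its complement. Then $H$ preserves collinearity in the polar space, a contradiction. So $i=j$.

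Let $\wt G$ be the type-preserving group of $\wt\Delta$. Since $\dd=\lceil\dd/2\rceil+\lfloor\dd/2\rfloor$, the set $\N(x)$ is invariant under the stabiliser in $\wt G$ of the edge $\{x^+,x^-\}$. As $\Gamma$ is not special, it is invariant under neither $\wt G_{x^+}$ nor $\wt G_{x^-}$. So its stabiliser is exactly that of the edge.

Each $h\in H$ acts on $Y$ as an automorphism $\theta$ of $\wt\Delta$ and permutes the sets $\N(x)$. Hence $\theta$ permutes the edges $\{x^+,x^-\}$. It preserves the type of $x^+$, hence that of $x^-$, and therefore all types. So it preserves $\lceil\dd/2\rceil$ and $\lfloor\dd/2\rfloor$, and thus $\dd$. Collinearity determines the lines in a polar space and in a dual polar space. By Fact~\ref{lines}, $h$ acts on $Y$ as an automorphism of $\Delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Assertions $(i)$ and $(ii)$ follow from Lemma~\ref{auto}. Now let $\Gamma$ and $\Gamma'$ be non-special and isomorphic. They are connected, so an isomorphism maps classes to classes. Use it to identify the two graphs. Then $H$ contains the type-preserving groups of $\Delta$ and of $\Delta'$, and it acts on $Y$ by automorphisms of both buildings. By Lemma~\ref{basic}, it suffices to show that the identity of $Y$ extends to an isomorphism $\Delta\to\Delta'$, which is unique by Fact~\ref{lines}.

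If the graph is finite, the simple groups of Lie type of both buildings equal the socle of $H$. A simple group of Lie type of rank at least $3$ has a unique defining characteristic, so it determines its parabolic subgroups. This identifies $\Delta$ with $\Delta'$, compatibly with $Y$.

Let the graph be infinite. Flatness is defined in terms of $H$ alone, so the lines of both buildings are flat. Suppose a line $L$ of $\Delta$ and a line $M$ of $\Delta'$ share two points. By Lemmas~\ref{almost} and~\ref{true}, applied to both buildings, $L\mathbin{\triangle}M$ is finite. So $G_L$ stabilises $M$. As $G_L$ has no finite orbit, $L=M$. By transitivity the two sets of lines coincide, and Fact~\ref{lines} applies.

Otherwise no pair of points is collinear in both buildings, and a line $M$ of $\Delta'$ is rigid for $\Delta$. Being a reflection pair in $\Delta$ is an $H$-invariant relation. So flatness and Lemma~\ref{twopoints} show that $M$ contains no root curve with a decomposable root. By Proposition~\ref{structure}, $M$ lies in a symp $\xi$ of $\Delta$. Hence all symplectic pairs of $\Delta$ are collinear in $\Delta'$.

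Take distinct $y_1,y_2,y_3\in M$. On a line of $\xi$ through $y_1$, choose a point $z\neq y_1$ symplectic to both $y_2$ and $y_3$. In $\Delta'$, the point $z$ is collinear with $y_2$ and $y_3$, hence with $y_1$. So $z$ and $y_1$ are collinear in both buildings, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor1} and~\ref{cor2}]
A fibre of $\lceil\dd/2\rceil$ or $\lfloor\dd/2\rfloor$ consists of a single value of $\dd$ only if that value is $0$ or the diameter. This gives Corollary~\ref{cor1}.

An automorphism $h$ of a graph as in Corollary~\ref{cor2} acts on both classes of the nontrivial graph $\Gamma_{j,j;D}(\Delta)$. If the latter is not special, we are done. If adjacency depends only on $\lfloor\dd/2\rfloor$, then $h$ is induced by an automorphism of $\wt\Delta$ mapping $x^\pm$ to $(hx)^\pm$. So $h$ preserves $\dd$ and comes from $\Aut(\Delta)$, as in Lemma~\ref{auto}. If adjacency depends only on $\lceil\dd/2\rceil$, nontriviality excludes Example~\ref{ex2}, and Main Theorem~\ref{main}$(ii)$ applies.
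\end{proof}

\end{document}
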